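\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Uniqueness for advection diffusion equations]{A short proof of uniqueness for advection diffusion equations in admissible geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Krupchyk and Uhlmann that, on an admissible manifold, the Dirichlet--to--Neumann map determines an advection term of class $H^1\cap L^\infty$. No boundary determination is needed. The gauge function is obtained as an explicit Cauchy transform, which vanishes on the whole boundary by Liouville's theorem, and one algebraic identity reduces its triviality to the injectivity of the unattenuated geodesic ray transform.
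\end{abstract}

\maketitle

\section{Introduction and statement of results}

Consider a compact oriented Riemannian manifold $(M,g)$ of dimension $n\ge 3$, smooth up to its boundary $\p M$, and denote its interior by $M^0$. A real vector field $X\in L^\infty(M,TM)$ gives rise to an advection diffusion operator and its transpose,
\[
L_Xu=-\Delta u+Xu,\qquad L_X^*v=-\Delta v-\div(vX),
\]
and to the form
\[
B_X(u,v)=\int_M\big(\langle\nabla u,\nabla v\rangle+(Xu)v\big)\,dV .
\]
All pairings in this paper are complex bilinear. For $u,v\in H^1(M^0)$, the equations $L_Xu=0$ and $L_X^*v=0$ mean that $B_X(u,\cdot)$ and $B_X(\cdot,v)$, respectively, vanish on $H^1_0(M^0)$. By the maximum principle and the Fredholm alternative, each $f\in H^{1/2}(\p M)$ is the trace of exactly one $u\in H^1(M^0)$ with $L_Xu=0$, see \cite[Chapter 3, Section 8.2]{Aubin}. The Dirichlet--to--Neumann map $\Lambda_X:H^{1/2}(\p M)\to H^{-1/2}(\p M)$ is then given by
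\[
\langle\Lambda_Xf,v|_{\p M}\rangle=B_X(u,v),\qquad v\in H^1(M^0),
\]
and one asks whether it determines $X$.

For Euclidean domains the answer was shown to be positive in \cite{CNS}, \cite{Salo}, \cite{KnS}, \cite{Pohjola}, the last paper reaching H\"older exponents above $2/3$. These works pass through the magnetic Schr\"odinger operator. The inverse problem for that operator was solved in \cite{DKSU} for smooth potentials, and in \cite{KUmag} for bounded ones, on the following class of manifolds.

\begin{defn}
A compact Riemannian manifold with boundary is simple when its boundary is strictly convex and each exponential map takes its maximal domain diffeomorphically onto the manifold. We call $(M,g)$ admissible when $M\subset\R\times M_0$ and $g=c(dt^2+g_0)$, with $(M_0,g_0)$ simple of dimension $n-1$ and $0<c\in C^\infty(M)$.
\end{defn}

If $X\in H^1\cap L^\infty$, the corresponding electric potential contains $\div X$ and may be unbounded, so that \cite{KUmag} does not apply. This case was settled by Krupchyk and Uhlmann \cite[Theorem 1.5]{KU}. Our purpose is to give a simpler proof of their theorem.

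\begin{thm}\label{thm_main}
Suppose that $(M,g)$ is admissible and that the real vector fields $X_1,X_2\in(H^1\cap L^\infty)(M^0,TM^0)$ satisfy $\Lambda_{X_1}=\Lambda_{X_2}$. Then $X_1=X_2$.
\end{thm}

\textbf{Remark 1.} We know of no proof in this generality other than the one in \cite{KU}. The partial data theorem of \cite{SY} assumes $W^{1,n}\cap L^\infty$ regularity and uses the boundary determination of \cite{KU}. The recent work \cite{CFKU}, which builds on \cite{OAI}, needs no admissibility, but its first order coefficients are smooth. The companion result \cite[Theorem 1.6]{KU} on $H^{2/3}\cap C^{0,1/3}$ is not discussed here.

\textbf{Remark 2.} Besides standard facts on Sobolev spaces and the Dirichlet problem, we quote only the injectivity of the geodesic ray transform on simple manifolds, Proposition \ref{prop_ray}. This is the case of zero attenuation of results of \cite{AY} and \cite{Rod}, which are external inputs to \cite{KU} as well.

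The proof in \cite{KU} begins by recovering $X|_{\p M}$, using concentrating solutions, maximal functions and Lebesgue points. This allows the problem to be moved to a larger, simply connected manifold. There the arguments of \cite{KUmag} and the Poincar\'e lemma for currents show that $X_1-X_2$ is a gradient. Finally a second inverse problem is solved, for the Cauchy data of a gauge transformed operator. We replace these steps by two observations. Put $Z=\frac12(X_1-X_2)$, extended by zero outside $M$.

The first concerns the Cauchy transform $\Phi$ of $\frac12Z\rho$, where $\rho$ is the phase of the complex geometric optics solutions. Amplitudes with poles outside $M$, together with Liouville's theorem, give $e^\Phi=1$ on every component of the complement of $M$. The ray transform then shows that $\Phi$ is itself a real potential $\phi$ for $Z$. Hence $\phi|_{\p M}=0$, whatever the topology of $M$ and $\p M$.

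The second is that $B_{X_2}(e^{-\phi},uv)=0$ whenever $L_{X_1}u=0$ and $L_{X_2}^*v=0$, by the Leibniz rule. Into this identity we insert solutions of the original two equations once more. Their remainders tend to zero in $L^2(\p M)$, so it does no harm that $\p_\nu\phi$ is unknown. The limit says that $L_{X_2}e^{-\phi}=0$, and so $\phi=0$.

The construction of the solutions is also shortened. We absorb the conformal factor into $X$ and obtain the Carleman estimate from an exact factorization, without pseudodifferential calculus. We mollify the amplitude instead of the vector field, which removes the Gagliardo--Nirenberg argument.

Several ideas are borrowed. The two stage strategy and the final use of the maximum principle come from the works above, and the smoothing scale and the size of the remainders are those of \cite{KU}. The phase and the form of the amplitudes are from \cite{DKSU}. For convexified weights see \cite{KSjU}, for the gain of two derivatives \cite{ST}, \cite{KUmag}, and for separation of variables in such estimates \cite{KSaU}. Cauchy integrals were used to remove the factor $e^\Phi$ in \cite{ER}, \cite{DKSjU}. Building the gauge out of the amplitudes goes back to \cite{Eskin}. The closest argument on manifolds is in \cite{Cek2}, where the coefficients are smooth and boundary determination is done first. Our induction on moments is the Taylor expansion in the attenuation used in \cite{DKLS}, \cite{Cek1}.

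Section \ref{sec_Car} contains the Carleman estimate, Section \ref{sec_CGO} the complex geometric optics solutions, and Section \ref{sec_proof} the proof of Theorem \ref{thm_main}. A standard property of mollifiers is checked in Appendix \ref{sec_app}.

\section{Carleman estimates and solvability}\label{sec_Car}

We first remove the conformal factor. Put $\gamma=c^{n/2-1}$ and $\widehat g=dt^2+g_0$, and let $\widehat X=cX-\nabla_{\widehat g}\log\gamma$. Then
\[
B_X(u,v)=\int_M\big(\langle\nabla_{\widehat g}u,\nabla_{\widehat g}(\gamma v)\rangle_{\widehat g}+(\widehat Xu)\gamma v\big)\,dV_{\widehat g}.
\]
Replacing $(g,X_j)$ by $(\widehat g,\widehat X_j)$ therefore changes neither the hypotheses nor the conclusion of Theorem \ref{thm_main}. From now on $g=dt^2+g_0$. As usual, we enlarge $M_0$ slightly to a simple manifold $D$, and we embed $D$ in a closed manifold $(N,g_0)$ of the same dimension. Thus, for some $T\ge1$,
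\[
M\subset(-T,T)\times D^0\subset\R\times N .
\]

Let $\|\cdot\|$ be the norm of $L^2(\R\times N)$. For real $\tau$ with $|\tau|\ge 1$ we use the mutually dual norms $\|w\|_{\pm1}=\|(\tau^2-\Delta)^{\pm1/2}w\|$, which satisfy
\begin{equation}\label{eq_norms}
\|w\|_1^2=\tau^2\|w\|^2+\|\nabla w\|^2,\quad \|w\|_{-1}\le|\tau|^{-1}\|w\|,\quad \|\div W\|_{-1}\le\|W\| .
\end{equation}

\begin{prop}\label{prop_solv}
Let $X\in L^\infty(M,TM)$ be real and let $P$ be $L_X$ or $L_X^*$. Let $\rho=t+i\psi$, with $\psi$ real and smooth near $M$, and put $P_\tau=e^{\tau\rho}Pe^{-\tau\rho}$. For real $\tau$ with $|\tau|$ large,
\begin{equation}\label{eq_Car}
\|w\|_1\le C|\tau|\,\|P_\tau w\|_{-1},\qquad w\in C_0^\infty(M^0).
\end{equation}
Moreover, for each $f\in L^2(M)$ the equation $P_\tau R=f$ has a solution $R\in H^1(M^0)$ with
\[
|\tau|\,\|R\|_{L^2(M)}+\|\nabla R\|_{L^2(M)}\le C\|f\|_{L^2(M)} .
\]
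\end{prop}

\begin{proof}
Changing the signs of $t$ and $\psi$ if necessary, we may take $\tau>0$ in \eqref{eq_Car}. Let $\varphi=\tau t+st^2/2$, where $s\ge1$ and $\tau\ge2sT$, so that $|\varphi'|\le2\tau$ for $|t|\le T$. With $A=(-\Delta_{g_0})^{1/2}$ on $N$, we have
\[
e^\varphi\Delta e^{-\varphi}w=(\p_t-\varphi'-A)y,\qquad y=(\p_t-\varphi'+A)w ,
\]
and $y$ is smooth and supported in $|t|\le T$. An integration by parts in $t$ gives
\[
\|y\|^2=\|\p_tw\|^2+\|(A-\varphi')w\|^2+s\|w\|^2 ,
\]
whence
\[
\|w\|_1\le\tau\|w\|+\|\p_tw\|+\|Aw\|\le3\tau\|w\|+2\|y\|\le5\tau s^{-1/2}\|y\| .
\]
Next take the Fourier transform in $t$ and expand in eigenfunctions of $A$. Since $|i\xi-\tau-\lambda|^2\ge\tau^2+\xi^2+\lambda^2$ for $\lambda\ge0$, we get
\[
\|y\|\le\|(\p_t-\tau-A)y\|_{-1}\le\|e^\varphi\Delta e^{-\varphi}w\|_{-1}+sT\tau^{-1}\|y\| .
\]
As $sT\tau^{-1}\le1/2$, the last two displays yield
\[
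\|w\|_1\le10\,\tau s^{-1/2}\|e^\varphi\Delta e^{-\varphi}w\|_{-1}.
\]
The term $e^\varphi(P+\Delta)e^{-\varphi}w$ equals $Xw-(X\varphi)w$ or $-\div(wX)+(X\varphi)w$. By \eqref{eq_norms}, its norm $\|\cdot\|_{-1}$ is at most $3\|X\|_{L^\infty}\tau^{-1}\|w\|_1$. We absorb it by fixing $s$ with $s^{1/2}\ge60\|X\|_{L^\infty}$, and obtain \eqref{eq_Car} for $e^\varphi Pe^{-\varphi}$. Now $e^{\tau\rho}=me^\varphi$ with $m=e^{i\tau\psi-st^2/2}$. Cut off near $M$, the functions $m^{\pm1}$ are $\mathcal O(1)$ and have gradients $\mathcal O(\tau)$. They are thus uniformly bounded multipliers for $\|\cdot\|_1$, and by duality for $\|\cdot\|_{-1}$. This proves \eqref{eq_Car}.

The transpose $Q=e^{-\tau\rho}P^*e^{\tau\rho}$ of $P_\tau$ also satisfies \eqref{eq_Car}, so that
\[
\Big|\int_Mfw\,dV\Big|\le|\tau|^{-1}\|f\|_{L^2(M)}\|w\|_1\le C\|f\|_{L^2(M)}\|Qw\|_{-1}.
\]
By the Hahn--Banach theorem there is $R$ with $\|R\|_1\le C\|f\|_{L^2(M)}$ and $\langle Qw,R\rangle=\int_Mfw\,dV$ for all $w\in C_0^\infty(M^0)$. Its restriction to $M^0$ is the required solution.
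\end{proof}

\section{Complex geometric optics solutions}\label{sec_CGO}

Fix $\omega\in\p D$, and write the points of $D^0$ as $\exp_\omega(r\theta)$, $0<r<\ell(\theta)$. Here $\ell$ is the exit time and $\theta$ runs through the open hemisphere of inward unit vectors, which we identify with $\R^{n-2}$. Put
\[
\rho=t+ir,\qquad \db=\tfrac12(\p_t+i\p_r),\qquad dV=\mu(r,\theta)\,dt\,dr\,d\theta .
\]
Through the coordinates $(\rho,\theta)$ we view $M$ as a compact subset of $\C\times\R^{n-2}=\R^n$. The Gauss lemma gives
\begin{equation}\label{eq_rho}
\nabla\rho=2\db,\qquad\langle\nabla\rho,\nabla\rho\rangle=0,\qquad\Delta\rho=2\db\log\mu .
\end{equation}

For a bounded Borel function $\beta$ of compact support in $\R^n$, the Cauchy transform
\[
\cC\beta(\rho,\theta)=\frac1\pi\int_\C\frac{\beta(\rho-z,\theta)}{z}\,d^2z
\]
is bounded. For each $\theta$ it is continuous in $\rho$, tends to zero as $\rho\to\infty$, and solves $\db\cC\beta=\beta$. Furthermore, $\cC$ commutes with derivatives and maps $L^2_{\rm comp}$ to $L^2_{\rm loc}$, by Young's inequality.

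Let $\cA$ consist of the functions $\alpha$ such that $\alpha$ and $\db\alpha$ are of class $H^1\cap L^\infty$ in a neighborhood of $M$. Like $H^1\cap L^\infty$, it is closed under products and exponentials. It contains the functions of class $H^2\cap W^{1,\infty}$ near $M$, and it contains $\cC\beta$ for compactly supported $\beta\in(H^1\cap L^\infty)(\R^n)$. Recall that functions of class $H^1\cap L^\infty$ or $H^2\cap W^{1,\infty}$ on $M^0$ have compactly supported extensions of the same class \cite[Chapter VI, Theorem 5]{Stein}.

\begin{prop}\label{prop_cgo}
Let $X_1,X_2\in(H^1\cap L^\infty)(M^0,TM^0)$ be real, let $Z=\frac12(X_1-X_2)$, and let $\alpha\in\cA$ satisfy
\begin{equation}\label{eq_transport}
2\db\alpha=(Z\rho)\alpha\quad\text{in }M^0 .
\end{equation}
Then for large $\tau>0$ the equations $L_{X_1}u=0$ and $L^*_{X_2}v=0$ have solutions
\[
u=e^{-\tau\rho}(a_1+R_1),\qquad v=e^{\tau\rho}(a_2+R_2)
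\]
in $H^1(M^0)$, where $a_1,a_2\in(H^1\cap L^\infty)(M^0)$ do not depend on $\tau$, $a_1a_2=\alpha/\mu$, and
\begin{equation}\label{eq_rem}
\|R_j\|_{L^2(M)}=o(\tau^{-1/2}),\qquad\|\nabla R_j\|_{L^2(M)}=o(\tau^{1/2}),\qquad\tau\to\infty .
\end{equation}
\end{prop}

\begin{proof}
Let $\Psi$ be the Cauchy transform of a compactly supported $H^1\cap L^\infty$ extension of $\frac14X_2\rho$. The functions $\alpha_1=e^\Psi\alpha$ and $\alpha_2=e^{-\Psi}$ lie in $\cA$, and in $M^0$
\[
4\db\alpha_j=\beta_j\alpha_j,\qquad\text{where }\beta_1=X_1\rho,\quad\beta_2=-X_2\rho .
\]
Set $a_j=\mu^{-1/2}\alpha_j$ and $\widetilde a_j=\mu^{-1/2}\alpha_j^\eps$. Here $\eps=\tau^{-1/2}$, and the superscript denotes the mollification of Appendix \ref{sec_app} in the coordinates $(t,r,\theta)$. By \eqref{eq_rho},
\begin{equation}\label{eq_errors}
\begin{aligned}
e^{\tau\rho}L_{X_1}e^{-\tau\rho}\,\widetilde a_1&=L_{X_1}\widetilde a_1+\tau\mu^{-1/2}(4\db-\beta_1)\alpha_1^\eps,\\
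e^{-\tau\rho}L^*_{X_2}e^{\tau\rho}\,\widetilde a_2&=L^*_{X_2}\widetilde a_2-\tau\mu^{-1/2}(4\db-\beta_2)\alpha_2^\eps .
\end{aligned}
\end{equation}
Apply Lemma \ref{lem_moll} to $\alpha_j$ and $\db\alpha_j$, cut off near $M$. It shows that
\[
(4\db-\beta_j)\alpha_j^\eps=4\big((\db\alpha_j)^\eps-\db\alpha_j\big)-\beta_j(\alpha_j^\eps-\alpha_j)=o(\eps)\quad\text{in }L^2(M),
\]
and that $\|\widetilde a_j\|_{H^2(M^0)}=o(\eps^{-1})$. Since also $\|\widetilde a_j\|_{L^\infty(M)}=\mathcal O(1)$ and $\div X_2\in L^2(M)$, both lines of \eqref{eq_errors} are $o(\eps^{-1})+o(\tau\eps)=o(\tau^{1/2})$ in $L^2(M)$. Proposition \ref{prop_solv} cancels these errors by corrections $\widetilde R_j$ which obey \eqref{eq_rem}. Finally, $\widetilde a_j-a_j$ is $o(\eps)$ in $L^2(M)$ and bounded in $H^1(M^0)$, so we may take $R_j=\widetilde R_j+\widetilde a_j-a_j$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

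Write $B_j=B_{X_j}$, and extend a bounded Borel representative of $Z=\frac12(X_1-X_2)$ by zero outside $M$. Let $u,v\in H^1(M^0)$ solve $L_{X_1}u=0$ and $L_{X_2}^*v=0$, and let $u'$ be the solution of $L_{X_2}u'=0$ with the same trace as $u$. The equality $\Lambda_{X_1}=\Lambda_{X_2}$ and the equation for $v$ give, in turn,
\begin{equation}\label{eq_identity}
B_1(u,v)=B_2(u',v)=B_2(u,v).
\end{equation}
In other words, $\int_M(Zu)v\,dV=0$. For the solutions of Proposition \ref{prop_cgo},
\[
-\tau^{-1}(Zu)v=\big((Z\rho)(a_1+R_1)-\tau^{-1}Z(a_1+R_1)\big)(a_2+R_2)
\]
tends to $(Z\rho)\alpha/\mu$ in $L^1(M)$, by \eqref{eq_rem}. Therefore
\begin{equation}\label{eq_first}
\int_M(Z\rho)\,\alpha\,dt\,dr\,d\theta=0\quad\text{for all }\alpha\in\cA\text{ satisfying \eqref{eq_transport}}.
\end{equation}

\begin{lem}\label{lem_outside}
Fix $\omega\in\p D$, and let $\beta=\frac12Z\rho$ and $\Phi=\cC\beta$. For almost every $\theta$, we have $e^{\Phi(\rho,\theta)}=1$ whenever $(\rho,\theta)\notin M$, and $\Phi(\cdot,\theta)$ vanishes outside the rectangle $|t|<T$, $0<r<\ell(\theta)$.
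\end{lem}

\begin{proof}
Multiply an $H^1\cap L^\infty$ extension of $\beta|_M$ by cutoff functions shrinking to $M$. This gives $\beta^{(l)}\in(H^1\cap L^\infty)(\R^n)$, equal to $\beta$ on $M$ and supported in a fixed compact set, such that $\beta^{(l)}\to\beta$ pointwise and boundedly. Then $\cC\beta^{(l)}\to\Phi$ in the same sense. If $\chi\in C_0^\infty(\R^n\setminus M)$, then $\alpha=e^{\cC\beta^{(l)}}\cC\chi$ lies in $\cA$ and satisfies \eqref{eq_transport}. Letting $l\to\infty$ in \eqref{eq_first}, and using that the kernel of $\cC$ is odd, we find
\[
0=\int_{\R^n}\beta e^\Phi\,\cC\chi\,dt\,dr\,d\theta=-\int_{\R^n}\chi\,\cC(\beta e^\Phi)\,dt\,dr\,d\theta .
\]
On the other hand, Liouville's theorem gives
\[
\cC(\beta e^\Phi)=e^\Phi-1 ,
\]
because for each $\theta$ both sides tend to zero at infinity and have $\db$ derivative $\beta e^\Phi$. (The chain rule is justified by mollifying the continuous function $\Phi(\cdot,\theta)$.) Thus $e^\Phi=1$ a.e.\ outside $M$, and the first claim follows by continuity in $\rho$. On the complement of the rectangle, which is connected, $\Phi(\cdot,\theta)$ is then continuous with values in $2\pi i\mathbb Z$. As it tends to zero at infinity, it vanishes there.
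\end{proof}

We now vary $\omega$ and use the injectivity of the geodesic ray transform, in the following form.

\begin{prop}\label{prop_ray}
Let $(D,g_0)$ be simple, of dimension $n-1\ge2$, and for $\omega\in\p D$ let $r,\theta,\ell,\mu$ be as in Section \ref{sec_CGO}.
\begin{itemize}
\item[(i)] Let $f$ be a bounded function and $Y$ a bounded vector field on $D$. Suppose that
\[
\int_0^{\ell(\theta)}f\,dr=\int_0^{\ell(\theta)}\langle Y,\p_r\rangle\,dr=0
\]
for every $\omega$ and almost every $\theta$. Then $f=0$ and $Y=\nabla_{g_0}p$, where $p\in W^{1,\infty}(D)$ and $p|_{\p D}=0$.
\item[(ii)] If $G\in\mathcal E'(D^0)$ and $\langle G,b(\theta)/\mu\rangle=0$ for every $\omega$ and every smooth $b$, then $G=0$.
\end{itemize}
\end{prop}

These are \cite[Proposition 5.1]{AY} and \cite[Lemma 4.1]{Rod} with attenuation $\lambda=0$. For smooth data they are classical results of Mukhometov, Anikonov and Romanov, see \cite[Theorem 7.1]{DKSU}. The general case reduces to the smooth one by the ellipticity of the normal operator, as in \cite{DKS}.

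For a function, vector field or distribution $h$ on $\R\times D^0$ supported in $|t|\le T$, we write $h_k=\int t^kh\,dt$, $k\ge0$, for its moments. Polynomials being dense in $C^\infty(\R)$, the moments determine $h$.

\begin{prop}\label{prop_gauge}
There is a real $\phi\in(H^2\cap W^{1,\infty})(M^0)$ such that $Z=\nabla\phi$ in $M^0$ and $\phi|_{\p M}=0$.
\end{prop}

\begin{proof}
Write $Z=f\p_t+Y$ with $Y$ tangent to $D$. The function $\Phi$ of Lemma \ref{lem_outside} solves $(\p_t+i\p_r)\Phi=f+i\langle Y,\p_r\rangle$. By that lemma, for every $\omega$ and almost every $\theta$,
\begin{equation}\label{eq_moments}
i\p_r\Phi_k=k\Phi_{k-1}+f_k+i\langle Y_k,\p_r\rangle,\qquad\Phi_k|_{r=0}=\Phi_k|_{r=\ell(\theta)}=0 .
\end{equation}
Starting from $\Phi_{-1}=p_{-1}=0$, we show by induction that there are real $p_k\in W^{1,\infty}(D)$, independent of $\omega$, such that almost everywhere
\begin{equation}\label{eq_pk}
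f_k=-kp_{k-1},\qquad Y_k=\nabla_{g_0}p_k,\qquad\Phi_k=p_k .
\end{equation}
Substitute $\Phi_{k-1}=p_{k-1}$ in \eqref{eq_moments}, integrate in $r$, and separate real and imaginary parts. We see that Proposition \ref{prop_ray}(i) applies to $kp_{k-1}+f_k$ and $Y_k$. This gives the first two equalities, with $p_k|_{\p D}=0$, and $p_k$ is real because $Y_k$ is. Now \eqref{eq_moments} reads $\p_r(\Phi_k-p_k)=0$. Both functions vanish at $r=0$, which gives the third equality.

Fix any $\omega$, and let $\phi$ be the corresponding $\Phi$, viewed on $\R\times D^0$. By \eqref{eq_pk}, all moments of $\operatorname{Im}\phi$, of $\p_t\phi-f$ and of $\nabla_{g_0}\phi-Y$ vanish. Hence $\phi$ is real and $\nabla\phi=Z$ on $\R\times D^0$. In particular, $\phi$ has a locally Lipschitz representative, of class $H^2$ in $M^0$. Outside $M$ we have $e^\phi=1$, and so $\phi=0$. By continuity, $\phi|_{\p M}=0$.
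\end{proof}

It remains to show that $\sigma=e^{-\phi}\in(H^2\cap W^{1,\infty})(M^0)$ equals $1$. Note that $B_2(\sigma,\cdot)$ is continuous on $W^{1,1}(M^0)$. Since $\sigma(X_2-X_1)=2\nabla\sigma$, the Leibniz rule gives, for $u,v\in H^1(M^0)$,
\begin{align*}
B_2&(\sigma u,v)-B_1(u,\sigma v)\\
&=\int_M\big(\langle\nabla\sigma,u\nabla v-v\nabla u\rangle+\sigma v(X_2-X_1)u+uvX_2\sigma\big)\,dV=B_2(\sigma,uv).
\end{align*}
Suppose that $L_{X_1}u=0$ and $L_{X_2}^*v=0$. As $\sigma|_{\p M}=1$, the functions $\sigma u-u$ and $\sigma v-v$ lie in $H^1_0(M^0)$. The left hand side is then $B_2(u,v)-B_1(u,v)$, and \eqref{eq_identity} yields
\begin{equation}\label{eq_second}
B_2(\sigma,uv)=0 .
\end{equation}

Extend $\phi$ from $M$ to a function of class $H^2\cap W^{1,\infty}$ near $M$. For an integer $k\ge0$ and smooth $b$, the function $\alpha=e^\phi\rho^kb(\theta)$ lies in $\cA$. It satisfies \eqref{eq_transport}, because $2\db\phi=\langle\nabla\rho,\nabla\phi\rangle=Z\rho$ in $M^0$. We insert in \eqref{eq_second} the corresponding solutions from Proposition \ref{prop_cgo}, for which
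\[
uv=\alpha/\mu+a_1R_2+a_2R_1+R_1R_2 .
\]
By \eqref{eq_rem}, $R_1R_2\to0$ in $W^{1,1}(M^0)$. Let $aR$ be either of the mixed terms. Since $a\nabla\sigma\in H^1(M^0,TM^0)$, we may integrate by parts and get, with $\nu$ the outer unit normal,
\[
B_2(\sigma,aR)=\int_M(L_{X_2}\sigma)\,aR\,dV+\int_{\p M}\langle a\nabla\sigma,\nu\rangle R\,dS .
\]
The coefficients of $R$ belong to $L^2(M)$ and $L^2(\p M)$ and do not depend on $\tau$. Both integrals thus tend to zero, by \eqref{eq_rem} and the trace inequality
\[
\|R\|^2_{L^2(\p M)}\le C\|R\|_{L^2(M)}\|R\|_{H^1(M^0)}=o(1).
\]
Hence $B_2(\sigma,\alpha/\mu)=0$. Define $F\in\mathcal E'(\R\times D^0)$, supported in $M$, by $\langle F,h\rangle=B_2(\sigma,h/\sigma)$. We have shown that, for all $\omega$, $k$ and $b$,
\[
0=\langle F,(t+ir)^kb/\mu\rangle=\langle F_k,b/\mu\rangle+\sum_{j<k}\binom kj\langle F_j,(ir)^{k-j}b/\mu\rangle .
\]
By induction and Proposition \ref{prop_ray}(ii), all moments $F_k$ vanish, so $F=0$.

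The functions $h/\sigma$, with $h$ smooth, are dense in $H^1(M^0)$. It follows that $B_2(\sigma,\cdot)=0$ on $H^1(M^0)$, and in particular
\[
L_{X_2}\sigma=0\quad\text{in }M^0,\qquad\sigma|_{\p M}=1 .
\]
The constant $1$ solves the same Dirichlet problem, so $\sigma=1$. Therefore $X_1-X_2=2\nabla\phi=0$, which proves Theorem \ref{thm_main}. \qed

\appendix

\section{An approximation estimate}\label{sec_app}

Fix an even $\eta\in C_0^\infty(\R^n)$ with $\eta\ge0$ and $\int\eta=1$, and put $f^\eps=f*\eps^{-n}\eta(\cdot/\eps)$. This operation increases neither the $L^\infty$ norm nor the $H^1$ norm. The following standard fact is also used in \cite{KU}.

\begin{lem}\label{lem_moll}
If $f\in H^1(\R^n)$, then $\|f^\eps-f\|_{L^2}=o(\eps)$ and $\|f^\eps\|_{H^2}=o(\eps^{-1})$ as $\eps\to0$.
\end{lem}

\begin{proof}
By Plancherel's theorem,
\[
\eps^{-2}\|f^\eps-f\|_{L^2}^2+\eps^2\|\nabla^2f^\eps\|_{L^2}^2=(2\pi)^{-n}\int\kappa(\eps\xi)\,|\xi|^2|\widehat f(\xi)|^2\,d\xi ,
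\]
where $\kappa(\xi)=|\xi|^{-2}|\widehat\eta(\xi)-1|^2+|\xi|^2|\widehat\eta(\xi)|^2$. Since $\eta$ is even, $\widehat\eta(\xi)=1+\mathcal O(|\xi|^2)$. Thus $\kappa$ is bounded and tends to zero at the origin, and dominated convergence applies.
\end{proof}

\end{document}
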